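# Sharp error bounds for multi-harmonic envelope approximations of high-frequency waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumstark and Jahnke approximate high-frequency solutions of semilinear hyperbolic systems, over times of order $1/\varepsilon$, by keeping the harmonics $|j|\le m$. For $m=3$ they proved the error bound $O(\varepsilon^2)$, and later $O(\varepsilon^3)$. We treat every odd $m$. Under three explicit sets of hypotheses we prove the orders $(m+3)/2$, $\lceil 2(m+2)/3\rceil$ and $m+1$, and we show that each is optimal under its hypotheses. In particular, the error for $m=3$ is $O(\varepsilon^4)$ under the original non-resonance conditions, provided the data are smooth and localized and the group velocity of the wave differs from that of the other branches. This is the exact order for the Klein–Gordon system in every dimension and for the three-dimensional Maxwell–Lorentz system, apart from finitely many wave numbers.

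## 1. Introduction

### 1.1 The problem

For $0<\varepsilon\le1$, $x\in\mathbb R^d$ and $0\le t\le\tau/\varepsilon$, consider

$$
\partial_t\mathbf u+A(\partial)\mathbf u+\tfrac1\varepsilon E\mathbf u=\varepsilon T(\mathbf u,\mathbf u,\mathbf u),\qquad \mathbf u(0,x)=p(x)e^{i\kappa\cdot x/\varepsilon}+\text{c.c.}\tag{1}
$$

Here $A(\beta)=\sum_l\beta_lA_l$ with real symmetric $n\times n$ matrices $A_l$, the matrix $E$ is real and skew-symmetric, and $\kappa\ne0$. The map $T$ is real trilinear and is extended trilinearly to $\mathbb C^n$.

Put $H(\beta)=A(\beta)-iE$ and fix an eigenvalue $\omega$ of the Hermitian matrix $H(\kappa)$. The envelope $p:\mathbb R^d\to\mathbb C^n$ satisfies

$$p=p_0+\varepsilon p_1,\qquad H(\kappa)p_0=\omega p_0 .$$

Harmonic indices $j$ are always odd. Let $D=-i\nabla$ and $L_j(\theta)=H(j\kappa+\theta)-j\omega$. For odd $m\ge1$, the approximation of [1] is

$$
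\mathbf u^m=\sum_{|j|\le m}e^{ij(\kappa\cdot x-\omega t)/\varepsilon}\,U^m_j,\tag{2}
$$

$$
\partial_tU_j^m+\tfrac i\varepsilon L_j(\varepsilon D)U_j^m=\varepsilon\sum_{\substack{j_1+j_2+j_3=j\\ |j_i|\le m}}T(U^m_{j_1},U^m_{j_2},U^m_{j_3}),\qquad |j|\le m.\tag{3}
$$

The initial values are $U^{\rm in}_1=p$, $U^{\rm in}_{-1}=\bar p$, and $U^{\rm in}_j=0$ otherwise.

We write $f(x)=\int\hat f(k)e^{ik\cdot x}dk$ and $\|f\|_{W^s}=\int(1+|k|)^s|\hat f|\,dk$. The Wiener algebra is $W=W^0$, and $\|f\|_{L^\infty}\le\|f\|_W$.

### 1.2 Previous results

- Colin and Lannes [4] proved the error bound $O(\varepsilon)$ for $m=1$.
- Baumstark and Jahnke [1] proved $O(\varepsilon^2)$ for $m=3$ and conjectured $O(\varepsilon^3)$ for $m=5$. They considered $O(\varepsilon^4)$ for $m=7$ out of reach of their method, because of resonances in the Klein–Gordon and Maxwell–Lorentz systems.
- The same authors [2] proved $O(\varepsilon^2)$ for $m=1$ and $O(\varepsilon^3)$ for $m=3$, under non-resonance assumptions. To our knowledge these are the best known bounds for (2).
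- Jahnke and Mödl [5] obtained $O(\varepsilon^2)$ for a modification of the case $m=1$.

Expansions of arbitrary order are given by Baumstark, Jahnke and Lubich [3] and by Logioti, Meng and Schneider [6]. They describe special solutions whose initial data are adapted to the expansion. The data in (1) are generally not of this kind. They launch free waves of size $\varepsilon$ on the other branches at $\kappa$, and of size $\varepsilon^2$ at $3\kappa$. Resonances among these free waves determine the accuracy of (2).

### 1.3 Modes and resonances

We assume throughout a local form of the smoothness assumption of [1].

**(S)** Near each $j\kappa$ with $1\le j\le3m$, we have $H(\beta)=\sum_\ell\omega_{j\ell}(\beta)P_{j\ell}(\beta)$. The $\omega_{j\ell}$ are smooth and real. The $P_{j\ell}$ are smooth nonzero orthogonal projections with sum $I$.

Since $H(-\beta)=-\overline{H(\beta)}$, we set $\omega_{-j,\ell}(\beta)=-\omega_{j\ell}(-\beta)$ and $P_{-j,\ell}(\beta)=\overline{P_{j\ell}(-\beta)}$.

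A *mode* is a pair $a=(j,\ell)$ with $|j|\le3m$. Its harmonic, frequency and group velocity are

$$j_a=j,\qquad \omega_a=\omega_{j\ell}(j\kappa),\qquad c_a=\nabla\omega_{j\ell}(j\kappa).$$

A mode is a *carrier* if $(j_a,\omega_a)=\pm(1,\omega)$. The other modes with $|j_a|=1$ are *companions*.

An *interaction* is a tuple of modes $(a;a_1,\dots,a_r)$ with $r\ge3$ odd and $j_a=\sum j_{a_i}$. We call $a$ its output and the $a_i$ its inputs. It is *resonant* if $\omega_a=\sum\omega_{a_i}$. It is *transversal* if the input velocities $c_{a_i}$ are not all equal.

For $j>0$ we use the following conditions.

- $(R_j)$, for $j\ge3$: the matrix $L_j(0)$ is invertible.
- $(D_j)$: the matrices $L_j(0)$ and $L_{j+2}(0)$ have no common eigenvalue.
- $(G_j)$: no non-carrier mode with harmonic $j$ has the group velocity of a carrier.

Note that $(D_1)$ implies $(R_3)$. The non-resonance assumptions of [1] are $(R_3)$, $(R_5)$ and $(D_3)$.

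We call the data *localized* if $p_0$, $\nabla p_0$ and $p_1$ lie in the Feichtinger algebra $S_0$, recalled in Section 2. Schwartz data are localized.

### 1.4 New results

**Theorem 1.** *Let $m$ be odd, and assume one of the following.*

**(A)** *$q=(m+3)/2$. Condition $(D_j)$ holds for $1\le j\le m$, and $(R_5)$ holds if $m\ge3$.*

**(B)** *$m\ge3$, $q=\lceil 2(m+2)/3\rceil$, and the data are localized. Condition $(R_j)$ holds for $3\le j\le\min(7,m+2)$, $(D_j)$ holds for $3\le j\le m$, and $(G_j)$ holds for $1\le j\le m-2$.*

**(C)** *$q=m+1$. There is no resonant interaction with all $j_{a_i}>0$, with $j_a\le m+2$, and with at most one companion input.*

*Let $p_0,p_1\in W^q$ and $\tau,K>0$. There are $C,\varepsilon_0>0$ with the following property. Suppose $\varepsilon\le\varepsilon_0$ and (3) has a solution on $[0,\tau/\varepsilon]$ with $\sum_j\|U_j^m(t)\|_W\le K$. Then (1) has a solution on the same interval, and*

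$$\sup_{0\le t\le\tau/\varepsilon}\|\mathbf u(t)-\mathbf u^m(t)\|_W\le C\varepsilon^q.\tag{4}$$

*The constants depend on the data only through their norms in the stated spaces.*

The boundedness hypothesis is automatic for $\tau\le\tau_0$, where $\tau_0>0$ is independent of $m$ and $\varepsilon$. For such $\tau$, (4) holds for all $\varepsilon\in(0,1]$. The eigenvalue $\omega$ need not be simple.

| $m$ | 1 | 3 | 5 | 7 | 9 |
|---|---|---|---|---|---|
| order in [1] | | 2 | | | |
| order in [2] | 2 | 3 | | | |
| (A) | 2 | 3 | **4** | **5** | **6** |
| (B) | | **4** | **5** | **6** | **8** |
| (C) | 2 | **4** | **6** | **8** | **10** |

The bold orders are new, as are those for all larger $m$. For $m=3$, the spectral conditions in (B) are exactly the non-resonance assumptions of [1] together with $(G_1)$.

The two model problems of [1] are as follows. The Klein–Gordon system, with $\nu\in\mathbb R^d\setminus\{0\}$ and $M$ real skew-symmetric, is

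$$\partial_t\mathbf u+\begin{pmatrix}0&\nabla^T\\ \nabla&0\end{pmatrix}\mathbf u+\frac1\varepsilon\begin{pmatrix}0&-\nu^T\\ \nu&0\end{pmatrix}\mathbf u=\varepsilon|\mathbf u|^2M\mathbf u.\tag{KG}$$

Here we take $\omega=(|\kappa|^2+|\nu|^2)^{1/2}$. The Maxwell–Lorentz system is

$$
\begin{aligned}
\partial_t\mathbf B&=-\operatorname{curl}\mathbf E,&\partial_t\mathbf E&=\operatorname{curl}\mathbf B-\mathbf Q/\varepsilon,\\
\partial_t\mathbf P&=\mathbf Q/\varepsilon,&\partial_t\mathbf Q&=(\mathbf E-\mathbf P)/\varepsilon+\varepsilon|\mathbf P|^2\mathbf P .
\end{aligned}\tag{ML}
$$

Here we take $\omega$ on a non-constant branch. The divergence constraints only restrict the data and play no role below. For $d=1$, (ML) means the usual transverse $4\times4$ reduction.

**Theorem 2.** *Fix an odd $m$.*

*(a) For (KG), the spectral conditions in (A) and (B) hold if $d=1$. For $d\ge2$ they hold if $(j^2-4)|\kappa|^2\ne3|\nu|^2$ for $j=3,5,\dots,m+2$. For (ML) they hold for all but finitely many $|\kappa|$.*

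*(b) For $d=1$, both systems satisfy (C) for all but finitely many $\kappa$.*

*(c) Let $p_0=f\psi$ with $H(\kappa)\psi=\omega\psi$ and scalar $0\ne f\in W^1$, and let $p_1\in W^1$. For (KG), assume $M\psi\ne0$. For (ML), assume that the $\mathbf P$-component of $\psi$ satisfies $\psi_{\mathbf P}^T\psi_{\mathbf P}\ne0$, as it does for linear polarization. Then there is $c>0$ such that, for small $\varepsilon$,*

$$\sup_{0\le t\le\varepsilon}\|\mathbf u(t)-\mathbf u^m(t)\|_{L^\infty}\ge c\,\varepsilon^{m+1}.$$

Thus the order in (C) is optimal. The smaller orders are optimal too.

**Theorem 3.** *In each case below there is a system (1) with $d=1$ and Schwartz data such that, for small $\varepsilon$,*

$$\sup_{0\le t\le\tau_0/\varepsilon}\|\mathbf u(t)-\mathbf u^m(t)\|_{L^\infty}\ge c\,\varepsilon^q,\qquad c>0.$$

*(a) $m\ge3$, (A) holds, $p_1=0$, and $q=(m+3)/2$.*

*(b) $m\ge3$, (B) holds, and $q=\lceil2(m+2)/3\rceil$.*

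*(c) $m=3$, the assumptions of [1] hold, and $q=2$.*

By (c), the order in [1] cannot be raised without an additional hypothesis such as $(D_1)$ or $(G_1)$. By (a), adding $(D_1)$ alone gives order three and no more. We do not claim that the order in (B) is optimal for the particular systems (KG) and (ML) when $m\ge5$.

**Method and credit.** We reduce the error to the size of the discarded harmonics, remove non-resonant interactions by a normal form, and count powers of $\varepsilon$ in the resonant ones. The Wiener algebra setting follows [4], and weighting modes by powers of $\varepsilon$ follows [1]. Normal forms for dispersive equations are classical [7, 8]. The weak interaction of packets with different group velocities is used in [6, 9]. Our version of it, Lemma 6, is modelled on Tartar's $L^1$ estimate for transport equations [10]. Its linear part is a multiplier bound of the type proved in [11].

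## 2. Preliminaries

For sequences $U=(U_j)$ put $\|U\|_s=\sum_j\|U_j\|_{W^s}$. Let $\Pi_m$ be the restriction to $|j|\le m$, with $\Pi_\infty=I$. Set

$$(\mathcal DU)_j=\partial_tU_j+\tfrac i\varepsilon L_j(\varepsilon D)U_j,\qquad \mathcal T(U)_j=\sum_{j_1+j_2+j_3=j}T(U_{j_1},U_{j_2},U_{j_3}).$$

Then (3) reads $\mathcal DU^m=\varepsilon\Pi_m\mathcal T(U^m)$, and we also allow $m=\infty$. Solutions are understood in the mild sense. The linear flow is isometric for every $\|\cdot\|_s$. Young's inequality gives

$$
\|\mathcal T(U)\|_s\le C_s\|U\|_0^2\|U\|_s,\qquad \|\mathcal T(U)-\mathcal T(V)\|_0\le C(\|U\|_0+\|V\|_0)^2\|U-V\|_0.\tag{5}
$$

By the contraction principle, $U^m$ exists and is uniformly bounded on $[0,\tau_0/\varepsilon]$, with $\tau_0$ independent of $m\le\infty$ and $\varepsilon\le1$. It continues as long as $\|U^m\|_0$ stays bounded.

The summation map in (2) has norm at most one from $\|\cdot\|_0$ to $W$, and it intertwines both the linear flows and the nonlinearities. Hence $\mathbf u=\mathbf u^\infty$.

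**Lemma 4.** *Let $\mu\in\{m,\infty\}$ and $t_1\le\tau/\varepsilon$. Suppose $V=\Pi_\mu V$ satisfies, on $[0,t_1]$,*

$$\|V\|_0\le K+1,\qquad\|\mathcal DV-\varepsilon\Pi_\mu\mathcal T(V)\|_0\le\varepsilon\eta,\qquad\|V(0)-U^{\rm in}\|_0\le\eta.$$

*If $\eta\le\eta_0(K,\tau)$, then $U^\mu$ exists on $[0,t_1]$ and $\|U^\mu-V\|_0\le C\eta$ there.*

*Proof.* As long as $\|U^\mu-V\|_0\le1$, (5) and Gronwall's lemma bound this difference by $(1+\tau)e^{C\tau}\eta$. This is less than $1$ for small $\eta$, so the bound persists up to $t_1$. ∎

We use the following standard facts about the Banach space $S_0=M^{1,1}(\mathbb R^d)$; see [12] and [13, Chapters 11–12].

- **(F1)** The embeddings $\mathcal S\subset S_0\subset W$ are continuous. The space is invariant under conjugation. Translations and modulations are isometric and strongly continuous.
- **(F2)** $\|fg\|_{S_0}\le C\|f\|_{S_0}\|g\|_W$.
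- **(F3)** Fix $0\ne\phi\in\mathcal S$ and put $\phi_{y,\eta}(x)=e^{i\eta\cdot(x-y)}\phi(x-y)$. Every $f\in S_0$ can be written as $f=\sum_l\gamma_l\phi_{y_l,\eta_l}$ with $\sum|\gamma_l|\le C\|f\|_{S_0}$.

## 3. A general criterion

Let $q\ge1$ be an integer. Assign to each mode an exponent $\sigma_a\in\{0,\dots,q\}$. The aim is to show that mode $a$ has size $O(\varepsilon^{\sigma_a})$. Define the *surplus* of an interaction by

$$e=r-1+\sum_{i=1}^r\sigma_{a_i}-\sigma_a .$$

**Proposition 5.** *The conclusion of Theorem 1 holds with order $q$ if the exponents satisfy the following conditions.*

- **(E1)** *$\sigma_a=0$ for carriers, $\sigma_a\le1$ for companions, $\sigma_a\le|j_a|-1$ for $|j_a|\ge3$, and $\sigma_a=q$ for $|j_a|>m$.*
- **(E2)** *Every interaction has $e\ge0$.*
- **(E3)** *Every resonant interaction has $e\ge2$, except that for localized data a transversal one may have $e=1$.*

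We prove this in Section 4.

### Proof of Theorem 1 from Proposition 5

Take $\sigma_a=\min(\hat\sigma_a,q)$. Here $\hat\sigma_a=0$ for carriers, and for all other modes

$$
\hat\sigma_a=\frac{|j_a|+1}2\ \text{ in (A)},\qquad \hat\sigma_a=\Big\lceil\frac{2|j_a|}3\Big\rceil\ \text{ in (B)},\qquad \hat\sigma_a=\max(1,|j_a|-1)\ \text{ in (C)}.
$$

Condition (E1) is immediate.

If the output is a carrier, or if some input has exponent $q$, then $e\ge r-1\ge2$. So assume that the output is not a carrier and that every input has $\sigma_{a_i}=\hat\sigma_{a_i}<q$. In particular $|j_{a_i}|\le m$.

Let $\alpha$ be the number of carrier inputs. Define the integer $\Delta\ge0$ by

$$2\Delta=\sum_i|j_{a_i}|-|j_a|.$$

If $\Delta=0$, all harmonics have the same sign, and by symmetry we take them positive. We use two observations.

1. If all inputs are carriers, then $\sum\omega_{a_i}=j_a\omega$. The interaction is then non-resonant if $|j_a|=1$ or if $(R_{|j_a|})$ holds.
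2. If $(r,\alpha,\Delta)=(3,2,0)$ and the non-carrier input has harmonic $j$, then $(D_j)$ makes the interaction non-resonant.

**Case (A).** We have $\sum\hat\sigma_{a_i}=(|j_a|+2\Delta+r)/2-\alpha$. Therefore

$$e\ge\tfrac32(r-1)-\alpha+\Delta\ge0 .$$

So $e\le1$ is possible only for

$$(r,\alpha,\Delta)\in\{(3,3,0),(3,3,1),(5,5,0),(3,2,0)\}.$$

The third case does not occur for $m=1$, since then $|j_a|\le3$. All cases that occur are non-resonant by observations 1 and 2.

**Case (B).** The number $|j_a|$ is the sum of $|j_{a_i}|$ over the non-carrier inputs, plus $\alpha-2\Delta$. Subadditivity of the ceiling function gives

$$e\ge r-1-\big\lceil\tfrac23(\alpha-2\Delta)\big\rceil\ge0.\tag{6}$$

Hence $e\le1$ requires $\alpha-2\Delta>\frac32(r-3)$. This leaves the following values of $(r,\alpha,\Delta)$.

- $(3,3,0)$, $(3,3,1)$, $(5,5,0)$. These are non-resonant by observation 1.
- $(7,7,0)$. This is non-resonant if $m\ge5$. If $m=3$, then $e=6-4=2$.
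- $(3,2,0)$. If the non-carrier input has $j\ge3$, observation 2 applies. If it is a companion, then $e=1$ and the interaction is transversal by $(G_1)$.
- $(3,1,0)$ and $(5,4,0)$. Here $e\ge1$ by (6). If some non-carrier input has $j\le m-2$, the interaction is transversal by $(G_j)$. Otherwise each non-carrier input has exponent $h=\lceil2m/3\rceil\ge2$. Since $q\le h+2$, we get $e\ge2+2h-q\ge2$ in the first case and $e\ge4+h-q\ge2$ in the second.

**Case (C).** Let $b$ be the number of companion inputs. Then

$$e=(|j_a|-1-\sigma_a)+2\Delta+b .$$

- If $|j_a|\ge m+4$, then $e\ge2$.
- If $3\le|j_a|\le m+2$, then $e=2\Delta+b\ge0$. Thus $e\le1$ forces $\Delta=0$ and $b\le1$, and (C) excludes resonance.
- If $|j_a|=1$, then $\Delta\ge1$ and $e=2\Delta+b-1\ge1$. Equality forces three carrier inputs, and observation 1 applies.

This proves (E2) and (E3) in all three cases. ∎

## 4. Proof of Proposition 5

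Let $X=S_0$ if the exception in (E3) is used, and $X=W$ otherwise. Constants are independent of $\varepsilon$, which is taken sufficiently small.

### 4.1 Frequency localization

Fix an odd $R\ge\max(3,q+1)$. For $a=(j,\ell)$ put

$$\lambda_a(\theta)=\omega_{j\ell}(j\kappa+\theta)-j\omega,\qquad P_a(\theta)=P_{j\ell}(j\kappa+\theta).$$

There are finitely many interactions with $r\le R$. We can therefore choose $\delta,\gamma>0$ so that $\lambda_a$ and $P_a$ are smooth near the ball $|\theta|\le4\delta$ and, for all arguments in this ball,

$$\Big|\lambda_a(\theta)-\sum_i\lambda_{a_i}(\theta_i)\Big|\ge\gamma\quad\text{for non-resonant interactions with }r\le R,\tag{7}$$

$$|\nabla\lambda_a(\theta)-\nabla\lambda_b(\theta')|\ge\gamma\quad\text{if }c_a\ne c_b.\tag{8}$$

Choose $\chi\in C_c^\infty(\{|\theta|<\delta\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\theta|\le\delta/2$. Choose $\tilde\chi\in C_c^\infty(\{|\theta|<2\delta\})$ with $\tilde\chi=1$ for $|\theta|\le\delta$.

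Let $X_\varepsilon$ be the closed subspace of $X$ of functions with Fourier support in $|\varepsilon k|\le\delta$. Let $\mathcal X$ be the space of families $z=(z_a)$ of $\mathbb C^n$-valued functions in $X_\varepsilon$, with norm $\sum_a\|z_a\|_X$.

For $g\in C_c^\infty$, the operator $g(\varepsilon D)$ is convolution with a kernel whose $L^1$ norm does not depend on $\varepsilon$. It is therefore uniformly bounded on $X$. In particular $(\Lambda z)_a=\lambda_a(\varepsilon D)z_a$ defines a bounded operator on $\mathcal X$.

A *monomial* of type $(a;a_1,\dots,a_r)$, where the type is an interaction, is a map $\mathcal X\to\mathcal X$ whose only nonzero component is the $a$-th, given by

$$
B(z_{a_1},\dots,z_{a_r})(x)=\int b(\varepsilon k_1,\dots,\varepsilon k_r)\big[\hat z_{a_1}(k_1),\dots,\hat z_{a_r}(k_r)\big]e^{i(k_1+\dots+k_r)\cdot x}\,dk_1\cdots dk_r .
$$

The symbol $b$ takes values in the $r$-linear maps on $\mathbb C^n$. It is smooth, independent of $\varepsilon$, and compactly supported in $\{|\theta_i|<2\delta,\ |\sum\theta_i|<\delta\}$.

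Fourier inversion gives a Schwartz function $\check b$ such that

$$B(f_1,\dots,f_r)(x)=\int\check b(y)\big[f_1(x-\varepsilon y_1),\dots,f_r(x-\varepsilon y_r)\big]\,dy.\tag{9}$$

Consequently, for each $i$,

$$\|B(f_1,\dots,f_r)\|_X\le C\|f_i\|_X\prod_{l\ne i}\|f_l\|_W.\tag{10}$$

Substituting one monomial into a matching argument of another gives a monomial. Indeed, smoothness, the support condition and the relation $j_a=\sum j_{a_i}$ are all preserved. Let $\mathcal P_r$ denote the finite sums of monomials of degree $r$.

### 4.2 Transversal interactions

Put $S_a(t)=e^{-it\lambda_a(\varepsilon D)/\varepsilon}$. For $z_a\in C^1([0,t_1],X_\varepsilon)$ with $t_1\le\tau/\varepsilon$, define

$$N_a(t)=\|z_a(0)\|_X+\int_0^t\big\|\big(\partial_s+\tfrac i\varepsilon\lambda_a(\varepsilon D)\big)z_a(s)\big\|_X\,ds .$$

**Lemma 6.** *(i) The operators $S_a(t)$ are uniformly bounded on $X_\varepsilon$ for $|t|\le\tau/\varepsilon$. Hence $\|z_a(t)\|_X\le CN_a(t)$.*

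*(ii) If $X=S_0$ and $B$ is a monomial of transversal type, then*

$$\int_0^{t_1}\|B(z_{a_1},\dots,z_{a_r})(t)\|_X\,dt\le C\prod_iN_{a_i}(t_1).$$

Part (ii) gains a factor $\varepsilon$ over the direct estimate.

*Proof.* For $X=W$ the operator $S_a(t)$ is an isometry. Let $X=S_0$ and $\varepsilon\le\delta$. On $X_\varepsilon$, the operator $S_a(t)$ agrees with the multiplier $\tilde S_a(t)$ whose symbol is $\tilde\chi(\varepsilon k)e^{-it\lambda_a(\varepsilon k)/\varepsilon}$.

Use (F3) with $\hat\phi\in C_c^\infty(\{|\xi|<1\})$. Then $\tilde S_a(t)\phi_{y,\eta}=0$ unless $|\varepsilon\eta|\le3\delta$. For such $\eta$ and $|\xi|\le1$, Taylor's formula gives

$$\lambda_a(\varepsilon\eta+\varepsilon\xi)=\lambda_a(\varepsilon\eta)+\varepsilon\nabla\lambda_a(\varepsilon\eta)\cdot\xi+\varepsilon^2h(\xi),$$

where $h$ and each of its derivatives are bounded uniformly in $\varepsilon$ and $\eta$. Therefore

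$$\tilde S_a(t)\phi_{y,\eta}(x)=e^{i\eta\cdot(x-y)-it\lambda_a(\varepsilon\eta)/\varepsilon}\,\Psi\big(x-y-t\nabla\lambda_a(\varepsilon\eta)\big),\tag{11}$$

with $\hat\Psi(\xi)=\tilde\chi(\varepsilon\eta+\varepsilon\xi)e^{-i\varepsilon th(\xi)}\hat\phi(\xi)$. Since $|\varepsilon t|\le\tau$, the functions $\Psi$ form a bounded subset of $\mathcal S$. Now (F1) and (F3) give the bound on $S_a(t)$, and Duhamel's formula completes (i).

For $\Psi,\Psi'$ in a bounded subset of $\mathcal S$, each Schwartz seminorm of $\Psi\,\Psi'(\cdot-x_0)$ is $O((1+|x_0|^2)^{-1})$. So if $c_a\ne c_b$, then (11) and (F1) give

$$\big\|\tilde S_a(t)\phi_{y,\eta}\;\tilde S_b(t)\phi_{y',\eta'}\big\|_{S_0}\le\frac C{1+|y-y'+tw|^2},$$

where $w=\nabla\lambda_a(\varepsilon\eta)-\nabla\lambda_b(\varepsilon\eta')$. By (8), $|w|\ge\gamma$, so the time integral of the right side is at most $C\pi/\gamma$. Summing the expansions (F3) yields, for scalar $f,g\in X_\varepsilon$,

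$$\int_0^{\tau/\varepsilon}\|S_a(t)f\;S_b(t)g\|_{S_0}\,dt\le C\|f\|_{S_0}\|g\|_{S_0}.\tag{12}$$

Let $\mathfrak m=\delta_0+ds$. Duhamel's formula and (i) give

$$z_a(t)=\int_{[0,t]}S_a(t)g_a(s)\,d\mathfrak m(s),\qquad\int_{[0,t_1]}\|g_a\|_X\,d\mathfrak m\le CN_a(t_1).$$

Here $g_a(0)=z_a(0)$ and $g_a(s)=S_a(-s)(\partial_s+\frac i\varepsilon\lambda_a(\varepsilon D))z_a(s)$ for $s>0$. Minkowski's inequality, (12) and translation invariance now imply

$$\int_0^{t_1}\|z_a(t,\cdot-y)\otimes z_b(t,\cdot-y')\|_{S_0}\,dt\le CN_a(t_1)N_b(t_1),$$

uniformly in $y,y'$. Apply this in (9) to two inputs with different velocities, and bound the remaining inputs by (F2) and (i). ∎

### 4.3 A cut-off system

Consider the ordinary differential equation in $\mathcal X$

$$\varepsilon\partial_tv=-i\Lambda v+\varepsilon^2F(v),\qquad v_a(0)=(\chi P_a)(\varepsilon D)U^{\rm in}_{j_a},\tag{13}$$

where

$$F(v)_a=(\chi P_a)(\varepsilon D)\sum_{j_{a_1}+j_{a_2}+j_{a_3}=j_a}T(v_{a_1},v_{a_2},v_{a_3}).$$

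Inserting $\tilde\chi(\varepsilon D)$ in each argument shows that $F\in\mathcal P_3$.

Put $V_j=\sum_{j_a=j}v_a$ for $|j|\le3m$, and $V_j=0$ otherwise. Duhamel's formula shows that $v_a=P_a(\varepsilon D)v_a$. Hence $v_a=P_a(\varepsilon D)V_{j_a}$, so $\|v_a\|_W\le\|V\|_0$, and

$$\mathcal DV=\varepsilon\chi(\varepsilon D)\Pi_{3m}\mathcal T(V),\qquad V(0)=\chi(\varepsilon D)U^{\rm in}.\tag{14}$$

We have $\|V(0)\|_0\le K$. Let $t_1\in(0,\tau/\varepsilon]$ be maximal such that $v$ exists and $\|V\|_0\le K+1$ on $[0,t_1)$. By (5), (10), Lemma 6(i) and Gronwall's lemma,

$$\|v(t)\|_{\mathcal X}+\|V(t)\|_q\le C\tag{15}$$

on this interval. Thus $v$ continues beyond $t_1$, and these bounds hold on $[0,t_1]$.

The next three steps prove that

$$\|v_a(t)\|_X\le C\varepsilon^{\sigma_a}\quad\text{for all modes }a\text{ and }0\le t\le t_1.\tag{16}$$

### 4.4 Normal form

We construct

$$\Phi(z)=z+\sum_{r=3,5,\dots,R}\varepsilon^{r-1}\Phi_r(z),\qquad G(z)=\sum_{r=3,5,\dots,R}\varepsilon^{r-1}G_r(z),$$

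with $\Phi_r,G_r\in\mathcal P_r$ and with only resonant monomials in $G_r$. We require that

$$\rho(z):=\Phi'(z)\big[-i\Lambda z+G(z)\big]+i\Lambda\Phi(z)-\varepsilon^2F(\Phi(z))\tag{17}$$

contain no term of degree at most $R$.

The linear terms in (17) cancel, and every term of degree $r$ carries the factor $\varepsilon^{r-1}$. The degree-$r$ part vanishes exactly when

$$G_r(z)+i\big(\Lambda\Phi_r(z)-\Phi_r'(z)[\Lambda z]\big)=Q_r(z).$$

Here $\varepsilon^{r-1}Q_r$ is the degree-$r$ part of $\varepsilon^2F(\Phi(z))-(\Phi'(z)-I)G(z)$. It involves only $\Phi_{r'}$ and $G_{r'}$ with $r'<r$, and $Q_r\in\mathcal P_r$.

The operator acting on $\Phi_r$ multiplies the symbol of each monomial by

$$i\Big(\lambda_a\big(\textstyle\sum_l\theta_l\big)-\sum_l\lambda_{a_l}(\theta_l)\Big).$$

Put the resonant monomials of $Q_r$ into $G_r$. Divide the symbols of the others by this factor and put them into $\Phi_r$. By (7), the quotients are again symbols of monomials. This completes the construction.

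The remainder $\rho$ is a finite sum of terms in $\varepsilon^{r-1}\mathcal P_r$ with $r\ge R+2$. By (10), on bounded subsets of $\mathcal X$,

$$\rho=O(\varepsilon^{R+1}),\qquad\Phi-\mathrm{id}=O(\varepsilon^2),\qquad\Phi'-I=O(\varepsilon^2).$$

By (15), the contraction principle and the inverse function theorem, $v(t)=\Phi(z(t))$ for a uniformly bounded $z\in C^1([0,t_1],\mathcal X)$.

Equations (13) and (17) give $\varepsilon\partial_tz=-i\Lambda z+G(z)-\Phi'(z)^{-1}\rho(z)$. Since $R\ge q+1$,

$$\partial_tz+\tfrac i\varepsilon\Lambda z=\sum_r\varepsilon^{r-2}G_r(z)+O(\varepsilon^{q+1})\quad\text{in }\mathcal X.\tag{18}$$

### 4.5 The transformed initial data

We claim that

$$\|z_a(0)\|_X\le C\varepsilon^{\sigma_a}.\tag{19}$$

For carriers this is boundedness.

For a companion with $j_a=1$ we have $P_a(0)p_0=0$. Write $\chi(\theta)(P_a(\theta)-P_a(0))=\sum_l\theta_lg_l(\theta)$ with $g_l\in C_c^\infty$. Then

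$$\|v_a(0)\|_X\le C\varepsilon(\|\nabla p_0\|_X+\|p_1\|_X).$$

Since $z=v+O(\varepsilon^2)$, (19) follows. The case $j_a=-1$ is the same.

For the remaining modes we show, by induction on $\mu=0,2,4,\dots$, that

$$\|z_a(0)\|_X\le C\varepsilon^{\min(|j_a|-1,\,\mu)}\quad\text{for all }a.$$

This is trivial if $\mu=0$ or $|j_a|=1$. If $|j_a|\ge3$, then $v_a(0)=0$, so

$$z_a(0)=-\sum_r\varepsilon^{r-1}\Phi_r(z(0))_a .$$

Given the bound for $\mu$, each monomial on the right has order at least

$$r-1+\sum_i\min(|j_{a_i}|-1,\mu)\ge\min(|j_a|-1,\ \mu+2).$$

This proves the bound for $\mu+2$. Taking $\mu=3m-1$ and using (E1) gives (19).

### 4.6 Propagation of the exponents

We prove by induction on $\mu=0,1,\dots,q$ that

$$N_a(t_1)\le C\varepsilon^{\min(\sigma_a,\mu)}\quad\text{for all }a.\tag{20}$$

For $\mu=0$ this holds because the right side of (18) is $O(\varepsilon)$.

Assume (20) for $\mu-1$, and put $Y(t)=\sum_{\sigma_a\ge\mu}N_a(t)$. By (19), $Y(0)\le C\varepsilon^\mu$. The remainder in (18) contributes at most $C\varepsilon^q$ to $Y$. Consider a monomial of $\varepsilon^{r-2}G_r$ whose output has $\sigma_a\ge\mu$.

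*Some input has $\sigma_{a_i}\ge\mu$.* By (10), Lemma 6(i) and the boundedness of $z$, the monomial has norm at most $C\varepsilon Y(t)$ at time $t$.

*All inputs have $\sigma_{a_i}\le\mu-1$.* The induction hypothesis gives $N_{a_i}(t_1)\le C\varepsilon^{\sigma_{a_i}}$ for every input. So the time integral of the norm of the monomial is at most

$$C\varepsilon^{-1}\varepsilon^{r-2+\sum\sigma_{a_i}}=C\varepsilon^{\sigma_a+e-2}.$$

If $X=S_0$ and the interaction is transversal, Lemma 6(ii) improves this to $C\varepsilon^{\sigma_a+e-1}$. The interaction is resonant, so by (E3) the integral is at most $C\varepsilon^{\sigma_a}\le C\varepsilon^\mu$.

Altogether,

$$Y(t)\le C\varepsilon^\mu+C\varepsilon\int_0^tY(s)\,ds,$$

and Gronwall's lemma proves (20).

For $\mu=q$ we obtain $\|z_a(t)\|_X\le C\varepsilon^{\sigma_a}$. Each monomial in $v_a-z_a=\sum_r\varepsilon^{r-1}\Phi_r(z)_a$ is therefore $O(\varepsilon^{\sigma_a+e})$. By (E2), this proves (16).

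### 4.7 Conclusion

By (16) and (E1), $\|V-\Pi_mV\|_0\le C\varepsilon^q$ on $[0,t_1]$. For every sequence $U$,

$$\|(1-\chi(\varepsilon D))U\|_0\le(2\varepsilon/\delta)^q\|U\|_q .$$

By (5) and (15), the three quantities

$$V(0)-U^{\rm in},\qquad\mathcal R_1=(1-\chi(\varepsilon D))\mathcal T(V),\qquad\mathcal R_2=\mathcal T(V)-\mathcal T(\Pi_mV)$$

are therefore $O(\varepsilon^q)$ in $\|\cdot\|_0$. Since $(1-\Pi_{3m})\mathcal T(\Pi_mV)=0$, equation (14) gives

$$
\begin{aligned}
\mathcal DV-\varepsilon\mathcal T(V)&=-\varepsilon\Pi_{3m}\mathcal R_1-\varepsilon(1-\Pi_{3m})\mathcal R_2,\\
\mathcal D\Pi_mV-\varepsilon\Pi_m\mathcal T(\Pi_mV)&=\varepsilon\Pi_m(\mathcal R_2-\mathcal R_1).
\end{aligned}
$$

Apply Lemma 4 to $V$ and to $\Pi_mV$. It shows that $U^\infty$ exists on $[0,t_1]$ and that

$$\|U^\infty-V\|_0+\|U^m-V\|_0\le C\varepsilon^q.$$

In particular $\|V\|_0\le K+\frac12$ on $[0,t_1]$ for small $\varepsilon$. Maximality forces $t_1=\tau/\varepsilon$. Finally,

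$$\|\mathbf u-\mathbf u^m\|_W\le\|U^\infty-U^m\|_0\le C\varepsilon^q.\qquad∎$$

## 5. Proof of Theorem 2

### 5.1 The spectral conditions

We use an elementary fact.

$(*)$ Let $Q_1,\dots,Q_l$ be pairwise non-proportional quadratic polynomials that are positive on $\mathbb R$. Let $g_0,\dots,g_l$ be rational functions, with $g_i\not\equiv0$ for some $i\ge1$. Then $g_0+\sum g_i\sqrt{Q_i}$ has finitely many real zeros.

Indeed, analytic continuation around a complex zero of $Q_i$ changes the sign of $\sqrt{Q_i}$ only. So none of the functions $g_0+\sum\pm g_i\sqrt{Q_i}$ vanishes identically, and their product is a nonzero rational function.

**Klein–Gordon.** The eigenvalues of $H(j\kappa)$ are $\pm\Omega_j$, where $\Omega_j=(j^2|\kappa|^2+|\nu|^2)^{1/2}$, and also $0$ if $d\ge2$. The multiplicities are constant, so (S) holds.

Since $\Omega_j<j\omega$ for $j\ge3$, every $(R_j)$ holds. The velocities are $\pm j\kappa/\Omega_j$ and $0$, and $j/\Omega_j$ is strictly increasing. So every $(G_j)$ holds. Next,

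$$0<\Omega_{j+2}-\Omega_j<2\omega<\Omega_{j+2}+\Omega_j .$$

Thus $(D_j)$ can fail only if $d\ge2$ and $2\omega\in\{\Omega_j,\Omega_{j+2}\}$. The equation $\Omega_j=2\omega$ is equivalent to $(j^2-4)|\kappa|^2=3|\nu|^2$. This proves (a) for (KG).

For $d=1$, a resonance excluded by (C) has the form $\pm\Omega_j=\sum\pm\Omega_{j_i}$ with all $0<j_i<j$. By $(*)$, each of these finitely many equations has finitely many solutions $\kappa$.

**Maxwell–Lorentz.** The longitudinal eigenvalues are $0$ and $\pm\sqrt2$; they are absent for $d=1$. The transverse eigenvalues of $H(\beta)$ solve

$$\lambda^4-(|\beta|^2+2)\lambda^2+|\beta|^2=0.$$

For $\beta\ne0$, one root $\lambda^2$ lies in $(0,2)$ and the other in $(2,\infty)$. Hence the multiplicities are constant and (S) holds.

Put $s=|\kappa|$ and $\varrho_j(s)=\sqrt{(js+1)^2+1}$. The transverse eigenvalues at $j\kappa$ are $\frac12(\pm\varrho_j\pm\varrho_{-j})$. If $\mu_j(s)$ is any eigenvalue branch at $j\kappa$, its velocity is $j^{-1}\mu_j'(s)\,\kappa/s$. So $(R_j)$, $(D_j)$ and $(G_j)$ require the non-vanishing of, respectively,

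$$\mu_j-j\omega,\qquad\mu_{j+2}-\mu_j-2\omega,\qquad j^{-1}\mu_j'-\omega',$$

where the last expression is needed for non-carrier branches only.

Each expression has the form in $(*)$, with a nonzero coefficient at $\varrho_1$ or $\varrho_{-1}$. This proves (a). For $d=1$, each resonance equation in (C) has a nonzero coefficient at $\varrho_{j_a}$, which proves (b).

### 5.2 The lower bound

Define analytic functions $y_j(s)\in\mathbb C^n$ by $y_1=\psi$ and, for $j\ge3$,

$$y_j'+iL_j(0)y_j=\sum_{\substack{j_1+j_2+j_3=j\\ j_i>0}}T(y_{j_1},y_{j_2},y_{j_3}),\qquad y_j(0)=0.\tag{21}$$

We first show that the lower bound in (c) holds for any system (1) with $y_{m+2}\not\equiv0$.

Use the time $s=t/\varepsilon\in[0,1]$. Then $U=U^\infty$ solves $\partial_sU_j+iL_j(\varepsilon D)U_j=\varepsilon^2\mathcal T(U)_j$. Put

$$\Theta_j=\sup_{s\le1}\sum_{|l|\ge j}\|U_l\|_{W^1}.$$

By (5), $\Theta_1\le C$. If $|l_1+l_2+l_3|\ge j\ge3$, there are positive odd $j_i\le|l_i|$ with sum $j$. Duhamel's formula therefore gives

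$$\Theta_j\le C\varepsilon^2\sum_{\substack{j_1+j_2+j_3=j\\ j_i>0}}\Theta_{j_1}\Theta_{j_2}\Theta_{j_3}.$$

By induction, $\Theta_j\le C_j\varepsilon^{j-1}$.

In the equation for $U_j$ with $j>0$, the terms containing a negative index have $\sum|j_i|\ge j+2$. Their total size is $O(\varepsilon^{j+1})$. Also $(L_j(\varepsilon D)-L_j(0))U_j=\varepsilon A(D)U_j$ is $O(\varepsilon^j)$ in $W$. Comparing with (21), a second induction gives

$$U_j=\varepsilon^{j-1}f^jy_j(s)+O(\varepsilon^j)\quad\text{in }W.$$

By (5) and Gronwall's lemma, $\|\Pi_mU-U^m\|_0\le C\varepsilon^2\Theta_{m+2}$ for $s\le1$. Hence, uniformly in $x$,

$$(\mathbf u-\mathbf u^m)(\varepsilon s,x)=2\varepsilon^{m+1}\operatorname{Re}\Big(e^{i(m+2)(\kappa\cdot x/\varepsilon-\omega s)}f(x)^{m+2}y_{m+2}(s)\Big)+O(\varepsilon^{m+2}).$$

Choose $s\le1$ with $y_{m+2}(s)\ne0$, and $x_0$ with $f(x_0)\ne0$. The exponential takes every unimodular value within distance $O(\varepsilon)$ of $x_0$. This proves the lower bound.

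It remains to check that $y_{m+2}\not\equiv0$ for the two systems.

**Klein–Gordon.** By (21), $y_{2l+1}(s)=s^lY_l+O(s^{l+1})$, where $\sum Y_ls^l$ is the Taylor series of the solution of

$$Y'=(Y^TY)MY,\qquad Y(0)=\psi.$$

The quantity $Y^TY$ is conserved, so $Y_l=(\psi^T\psi)^lM^l\psi/l!$. Up to a nonzero factor, $\psi=(\omega,\kappa-i\nu)$. For this vector, $\psi^T\psi=2|\kappa|^2-2i\kappa\cdot\nu\ne0$. Since $M$ is normal and $M\psi\ne0$, we also have $M^l\psi\ne0$.

**Maxwell–Lorentz.** We claim that the $\mathbf P$-component of $y_j$ is

$$\gamma_js^{j-1}(\psi_{\mathbf P}^T\psi_{\mathbf P})^{(j-1)/2}\psi_{\mathbf P}+O(s^j),\qquad\gamma_j>0 .$$

This holds for $j=1$ with $\gamma_1=1$. Assume it for smaller indices. The source in (21) has only a $\mathbf Q$-component, of order $s^{j-3}$. So the leading term of $y_j$ has order $s^{j-2}$ and only a $\mathbf Q$-component. The equation $\mathbf P_j'=ij\omega\mathbf P_j+\mathbf Q_j$ then gives the claim, with

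$$\gamma_j=\frac1{(j-1)(j-2)}\sum_{\substack{j_1+j_2+j_3=j\\ j_i>0}}\gamma_{j_1}\gamma_{j_2}\gamma_{j_3}>0.\qquad∎$$

## 6. Proof of Theorem 3

### 6.1 Common construction

Let $d=\kappa=1$. We use systems for $Z\in\mathbb C^l$ of the form

$$\partial_tZ+\tfrac i\varepsilon h(\varepsilon D)Z=\varepsilon\mathcal N(Z),\qquad Z(0)=e^{ix/\varepsilon}Z_0(x).$$

Here $h(\beta)$ is Hermitian and affine in $\beta$, and $\mathcal N$ is a homogeneous cubic polynomial in $Z$ that does not involve $\bar Z$. On $\mathbb R^{2l}$ this is a system (1). In the coordinates $(Z,\bar Z)$,

$$H(\beta)=h(\beta)\oplus\big(-\overline{h(-\beta)}\big),\qquad p=(Z_0,0).$$

Only positive harmonics occur in $Z$, and their equations are triangular. Thus $\mathbf u^m$ is exactly the partial sum of the harmonic expansion of $\mathbf u$.

The first two components $\varphi=(\varphi_1,\varphi_2)$ will solve the linear equation with symbol

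$$h_b(\beta)=\begin{pmatrix}1&\beta-b\\ \beta-b&-1\end{pmatrix},\qquad b\in\{0,1\}.$$

Let $\varpi=\sqrt{1+(1-b)^2}$, and let $h_b(1)\psi=\varpi\psi$ with $\psi_1=1$. Take $\varphi(0)=e^{ix/\varepsilon}f\psi$, where

$$\hat f\in C_c^\infty,\qquad f(0)^3=3i\varpi,\qquad f'(0)\ne0.$$

All expansions below are evaluated at $x=0$ and are uniform for $0\le t\le\tau_0/\varepsilon$. Put $\zeta=e^{-i\varpi t/\varepsilon}$. Call a function of $t$ *slow* if it and each of its derivatives are bounded uniformly in $\varepsilon$. For slow $\alpha$ and an integer $l\ne0$, three integrations by parts give

$$\varepsilon\int_0^t\zeta^l\alpha\,dt'=\frac{\varepsilon^2}{il\varpi}\big(\alpha(0)-\zeta^l\alpha(t)\big)+O(\varepsilon^3).\tag{22}$$

Diagonalizing $h_b(1+\varepsilon k)$ gives $\varphi_1=\zeta\alpha_++\varepsilon\zeta^{-1}\alpha_-$, with $\alpha_\pm$ slow and $\alpha_+(0)=f(0)+O(\varepsilon)$. By (22), for some slow $\alpha$,

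$$\varepsilon\int_0^t\varphi_1^3\,dt'=\varepsilon^2(1+\zeta^3\alpha)+O(\varepsilon^3).\tag{23}$$

For $b=1$, put $\Omega=\sqrt{1+\varepsilon^2k^2}$. The envelopes of $\varphi_1$ and $\varphi_2$ have Fourier transforms

$$\Big(\cos\frac{\Omega t}\varepsilon-\frac i\Omega\sin\frac{\Omega t}\varepsilon\Big)\hat f\qquad\text{and}\qquad-\frac{i\varepsilon k}\Omega\sin\frac{\Omega t}\varepsilon\,\hat f .$$

Since $\Omega t/\varepsilon=t/\varepsilon+\varepsilon tk^2/2+O(\varepsilon^2)$, we obtain

$$\varphi_1=\zeta g_0(\varepsilon t)+O(\varepsilon^2),\qquad\varphi_1\varphi_2=\varepsilon\big(g(\varepsilon t)+\zeta^2\tilde g(\varepsilon t)\big)+O(\varepsilon^3).\tag{24}$$

The functions $g_0,g,\tilde g$ are smooth and independent of $\varepsilon$, with $g_0(0)=f(0)\ne0$ and $g(0)=\frac i2f(0)f'(0)\ne0$.

In parts (a) and (b) we add one scalar component $w=\sum_jw_je^{ijx/\varepsilon}$, and the hypotheses will hold for every $m$. Theorem 1 then gives $\mathbf u-\mathbf u^{m+2}=O(\varepsilon^{q+1})$, where $q$ is the order belonging to $m$. It therefore suffices to show that $|w_{m+2}|\ge c\varepsilon^q$ at some time.

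### 6.2 Part (a)

Take $b=1$, $\omega=1$, and

$$\partial_tw=\varepsilon(\varphi_1^3+\varphi_1\varphi_2w),\qquad w(0)=0.$$

The eigenvalues of $H(j)$ are $0$, $\pm\sqrt{(j-1)^2+1}$ and $\pm\sqrt{(j+1)^2+1}$. The only rational ones are $0$ and, for $j=1$, the values $\pm1$. A difference involving an irrational eigenvalue is irrational or zero. Hence every $(R_j)$ and $(D_j)$ holds.

The coefficient $w_3$ is given by (23), and $w_{j+2}=\varepsilon\int_0^t\varphi_1\varphi_2w_j\,dt'$ for $j\ge3$. By (22), (24) and induction,

$$w_{3+2l}=\varepsilon^{2+l}\Big(\frac1{l!}\Big(\int_0^{\varepsilon t}g\Big)^l+O(\varepsilon)\Big),\qquad l\ge1 .$$

Take $l=(m-1)/2$, and take $\varepsilon t>0$ small and fixed. Then $|w_{m+2}|\ge c\varepsilon^{(m+3)/2}$.

### 6.3 Part (b)

Take $b=0$, $\omega=\sqrt2$, and

$$\partial_tw=\varepsilon(\varphi_1^3+w^3),\qquad w(0)=\varepsilon e^{ix/\varepsilon}f/f(0).$$

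The branches are $0$ and $\pm\sqrt{\beta^2+1}$. Since $j^2\ne7$, the computation for (KG) in Section 5.1 shows that every $(R_j)$, $(D_j)$ and $(G_j)$ holds.

At $x=0$ we have $w_1=\varepsilon$, and $w_3$ has the expansion (23). Put $s_j=\lceil2j/3\rceil$, which is subadditive in $j$. By (22) and induction,

$$w_j=\varepsilon^{s_j}\big(\Gamma_j(\varepsilon t)+O(\varepsilon)\big),\qquad j\ge5.$$

Here $\Gamma_1=\Gamma_3=1$, and for $j\ge5$,

$$\Gamma_j(0)=0,\qquad\Gamma_j'=\sum\Gamma_{j_1}\Gamma_{j_2}\Gamma_{j_3}.$$

The sum runs over positive triples with $\sum j_i=j$ and $\sum s_{j_i}=s_j$. It is nonempty: use $(3,1,1)$ for $j=5$, and $(j-6,3,3)$ for $j\ge7$. So $\Gamma_j>0$ on $(0,\infty)$, and $j=m+2$ gives the claim.

### 6.4 Part (c)

Take $b=1$ and replace $h_1$ by $h_1+\pi I$. Then $\omega=\pi+1$, and the linear solution is $\tilde\varphi=e^{-i\pi t/\varepsilon}\varphi$. Add two components with zero initial data:

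$$\partial_tw+\tfrac i\varepsilon(3\pi+1)w=\varepsilon\tilde\varphi_1^2\tilde\varphi_2,\qquad\partial_t\tilde w+\tfrac i\varepsilon(5\pi+1)\tilde w=\varepsilon\tilde\varphi_1\tilde\varphi_2w .$$

The eigenvalues of $H(\beta)$ are

$$\pi\pm\sqrt{(\beta-1)^2+1},\qquad-\pi\pm\sqrt{(\beta+1)^2+1},\qquad\pm(3\pi+1),\qquad\pm(5\pi+1).$$

They are smooth and globally Lipschitz, and they have smooth eigenvectors. The eigenvalue $\omega$ is simple at $\beta=1$, and $p_1=0$.

At integer $\beta$, each eigenvalue is an integer multiple of $\pi$ plus an algebraic number. Comparing these two parts gives $(R_3)$ and $(R_5)$. Now take an eigenvalue at $\beta=5$ and one at $\beta=3$, with the coefficient of $\pi$ in the first larger by $2$. Their algebraic parts differ by $0$, $1\pm\sqrt5$, $\pm2\sqrt{17}$ or $1\pm\sqrt{37}$, and never by $2$. Thus $(D_3)$ holds, and the assumptions of [1] are satisfied.

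The component $\tilde w$ is a pure fifth harmonic, so it is the whole error for $m=3$. By (22) and (24),

$$e^{i(3\pi+1)t/\varepsilon}w=\varepsilon\int_0^{\varepsilon t}g_0g+O(\varepsilon^2),$$

$$e^{i(5\pi+1)t/\varepsilon}\tilde w=\varepsilon^2\int_0^{\varepsilon t}g(s)\Big(\int_0^sg_0g\Big)ds+O(\varepsilon^3).$$

Since $g_0(0)g(0)^2\ne0$, the last integral is nonzero for small fixed $\varepsilon t>0$. ∎
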